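\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,mathrsfs}
\usepackage{microtype}
\usepackage[margin=1in,heightrounded]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PSL}{PSL}

\title[Hyperbolic leaf closures]{Hyperbolic leaf closures on complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that one uniformly hyperbolic leaf closure determines the global dynamics of a holomorphic foliation of degree \(d\geq2\) on the projective plane. It contains every singularity and lies in the closure of every leaf. Its complement is a disc bundle over a compact Riemann surface of genus \(d(d+1)/2\), and all leaves are simply connected except for countably many annuli. Thus every hyperbolic invariant set has the structure found for the Jouanolou foliations. The corresponding statement holds on any projective surface, for foliations with ample normal bundle and no invariant algebraic curve. In this setting we also prove that a hyperbolic invariant set forces the Kodaira dimension of the surface to be at most zero. In particular, the convexity condition of Alvarez and Deroin is never satisfied by such a foliation on a surface of general type.
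\end{abstract}

\maketitle

\section{Introduction}

Camacho, Lins Neto and Sad asked whether a leaf closure of a holomorphic foliation of \(\PP^2\) can avoid the singular set \cite{CLS}. This is part of the broader problem of describing the closed invariant sets of an algebraic foliation. We solve the uniformly hyperbolic case of that problem: \textit{what does a foliation with a hyperbolic leaf closure look like, and on which surfaces can it exist?}

Let \(\F\) be a holomorphic foliation with finite singular set \(S\) on a smooth connected projective surface \(X\). Write \(T_\F\), \(K_\F=T_\F^*\) and \(N=K_\F\otimes K_X^*\) for its tangent, canonical and normal bundles. Throughout the paper we assume that
\begin{equation}\tag{H}\label{eq:H}
\begin{gathered}
\text{either \(X=\PP^2\) and \(\F\) has degree \(d\geq2\),}\\
\text{or \(N\) is ample and \(\F\) has no invariant algebraic curve.}
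\end{gathered}
\end{equation}
In the first case \(N=\mathcal O(d+2)\) is ample as well.

Fix a smooth Hermitian metric \(h\) on \(N\), with no condition on its curvature. If \(v\) is a nonzero normal vector transported along a leaf by holonomy, put
\[
\varphi_h=-\log|v|_h^2 .
\]
This function is locally defined on each leaf up to a constant, and it increases in the directions in which holonomy contracts. Its leafwise \((1,0)\)-differential extends to a smooth section \(\sigma_h\) of \(K_\F\); see \eqref{eq:sigma}. Let \(B_h\) be the zero set of \(\sigma_h\).

A \emph{closed invariant set} is the closure of a nonempty union of regular leaves. A singularity is \emph{hyperbolic} if its eigenvalues are linearly independent over \(\R\). We call a closed invariant set \(J\) \emph{hyperbolic} if the singularities lying in \(J\), if any, are hyperbolic, and \(J\cap B_h=\varnothing\) for some \(h\). The last condition means that some smooth real flow along the leaves uniformly contracts the normal bundle over \(J\) (Remark~\ref{rem:flow}). Nothing is assumed outside \(J\), either on the leaves or on the singularities.

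\begin{theorem}\label{thm:structure}
Assume \eqref{eq:H}, and let \(J\) be a hyperbolic closed invariant set.
\begin{enumerate}
\item The set \(J\) contains \(S\). Its complement has finitely many components \(U_1,\ldots,U_k\), with \(k\geq1\), and they are Stein.
\item There are compact Riemann surfaces \(\Sigma_i\) of genus \(g_i\geq2\) and holomorphic submersions \(\pi_i\colon U_i\to\Sigma_i\). Each \(\pi_i\) is a smoothly locally trivial disc bundle whose fibres are leaves, and
\[
\sum_{i=1}^k(2g_i-2)=N\cdot K_\F .
\]
\item Every regular leaf \(L\) satisfies \(\overline L=L\cup J\).
\item All regular leaves are simply connected, except for countably many annuli with hyperbolic holonomy.
\end{enumerate}
\end{theorem}

Assertion (4) is the topological description of the leaves which Anosov's conjecture predicts for a generic foliation; see \cite[Section~1]{G2}. On the plane the theorem takes the following form.

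\begin{corollary}\label{cor:plane}
Let \(\F\) be a foliation of degree \(d\geq2\) on \(\PP^2\), and suppose that the closure \(J\) of one regular leaf is hyperbolic. Then \(\PP^2\setminus J\) is connected and dense, and its leaves form a disc bundle over a compact Riemann surface of genus \(d(d+1)/2\). All singularities are hyperbolic, and every regular leaf accumulates at all of them. No leaf is dense or algebraic, and there is no exceptional minimal set.
\end{corollary}

The hypothesis can be made explicit. If \(\F\) is induced by a homogeneous divergence-free field \((V_1,V_2,V_3)\) and \(h\) is the Fubini--Study metric, then \(B_h=\{\sum\bar z_jV_j(z)=0\}\) by \cite[Lemma~6.2]{AD}. It therefore suffices that one leaf closure avoid this real algebraic set and the nonhyperbolic singularities.

We call \(\F\) \emph{convex} if all its singularities are hyperbolic and, for some \(h\), every critical point of \(\varphi_h\) on every leaf is a nondegenerate minimum. The condition on critical points is property \(P_B\) of Alvarez and Deroin \cite{AD}, for an arbitrary metric. They introduced it as a sufficient condition for hyperbolic behaviour. It turns out to be necessary.

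\begin{theorem}\label{thm:convex}
Under \eqref{eq:H}, the foliation \(\F\) has a hyperbolic closed invariant set if and only if it is convex.
\end{theorem}

Our last result restricts the ambient surface.

\begin{theorem}\label{thm:kodaira}
Assume \eqref{eq:H}. If \(\F\) has a hyperbolic closed invariant set, then \(K_X\cdot K_\F\leq0\), and \(X\) has Kodaira dimension at most zero.
\end{theorem}

The basic examples are the Jouanolou foliations, induced by \((z_2^d,z_3^d,z_1^d)\). Alvarez and Deroin verified property \(P_B\) in degree two and deduced structural stability and the existence of a disc bundle \cite{AD}. Gehlawat extended this to every degree \cite{G1}. Corr\^ea and Reis proved that these foliations have no exceptional minimal set, bounded from below the number of singularities in a leaf closure, and transferred the bound to open sets of foliations on every projective surface \cite{CR}. Gehlawat then determined all leaf closures for the foliations of \(\PP^2\) which satisfy the global conditions of \cite{AD,G1}; see \cite{G2}. For those foliations the conclusions of Theorem~\ref{thm:structure} are thus known. In these works the disc bundle is obtained from a hypothesis on all the critical points in the plane. Here it has to be constructed from a neighbourhood of \(J\). Theorem~\ref{thm:kodaira} shows that, unlike the bound of \cite{CR}, hyperbolicity cannot be transferred to every surface.

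The proof has four steps. First, \(J\) is an attractor of a real flow along the leaves. The boundary of a trapping region carries a transversely holomorphic flow, and the classification of Brunella and Ghys \cite{Br1,Ghys}, combined with Rad\'o's theorem, makes it transversely hyperbolic. Both tools are used in a closely related way in \cite[Sections~2.2 and~3.2]{G2}. Second, the transverse Poincar\'e metric and the ampleness of \(N\) make \(X\setminus J\) strongly pseudoconvex, and the hyperbolic structure extends over it by Hartogs' theorem. Convexity of such complements was studied in \cite{Br2,Canales,DDK}, and Hartogs extension from a collar is also used in \cite{G2}. We obtain a holomorphic map to a compact curve. Third, a Morse-theoretic argument of Lefschetz type shows that its fibres are discs, which excludes singularities outside \(J\). Fourth, smooth sections of these disc bundles represent \(-K_\F\), and the adjunction inequality for Stein surfaces gives Theorem~\ref{thm:kodaira}.

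Uniform hyperbolicity is essential to the argument, so we do not settle the question of \cite{CLS} for arbitrary foliations. We also leave open whether Kodaira dimension zero occurs; see Remark~\ref{rem:zero}.

\section{Hyperbolic sets and trapping regions}

Let \(V\) be a local generator of \(\F\) in coordinates \((z_1,z_2)\), and put \(\omega=\iota_V(dz_1\wedge dz_2)\). The natural map \(TX\to N\) is \(u\mapsto\omega(u)e\) for a local frame \(e\) of \(N\). If \(t\) is a transverse coordinate on a flow box and \(dt=g\omega\), then the image of \(\partial/\partial t\) in \(N\) is \(e/g\). The identity \(d(g\omega)=0\) reads \(Vg=-g\dv V\). Thus a section \(fe\) is invariant under holonomy precisely when
\begin{equation}\label{eq:bott}
Vf=f\dv V .
\end{equation}
We call such a section \emph{parallel}. It follows that \(V\varphi_h=\sigma_h(V)\), where
\begin{equation}\label{eq:sigma}
\sigma_h(V)=-\dv V-V\log|e|_h^2 .
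\end{equation}
This formula defines a smooth section of \(K_\F\) on all of \(X\). At a singularity with eigenvalues \(\lambda_1,\lambda_2\) its value is \(-(\lambda_1+\lambda_2)\). Hence hyperbolic singularities never belong to \(B_h\).

The regular part of a closed invariant set is a union of leaves, by the flow-box argument of \cite[Lemma~4]{CR}. Apart from the ampleness of \(N\), hypothesis \eqref{eq:H} is used only through the next lemma.

\begin{lemma}\label{lem:curves}
Let \(J\) be a hyperbolic closed invariant set. Then \(J\ne X\), and no invariant algebraic curve is contained in \(J\) or in \(X\setminus J\).
\end{lemma}

\begin{proof}
The section \(\sigma_h\) trivialises \(K_\F\) topologically over \(J\). On \(\PP^2\) we have \(K_\F=\mathcal O(d-1)\), so \(J\) contains no algebraic curve. Every leaf closure meets every plane curve \cite[Lemma~5]{CR}. This proves the lemma in the first case of \eqref{eq:H}.

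In the second case we only have to exclude \(J=X\). If \(J=X\), then \(c_1(K_\F)=0\), so \(-K_X\) is ample, \(H^1(X,\mathcal O_X)=0\), and \(K_\F\) is trivial. Let \(V\) be a global generator. The connection underlying \eqref{eq:bott} gives an endomorphism
\[
fe^m\longmapsto(Vf-mf\dv V)e^m
\]
of \(H^0(X,N^m)\). For large \(m\) this space is nonzero, and the divisor of an eigenvector is a nonempty invariant curve. This is a contradiction.
\end{proof}

A smooth section \(W\) of \(T_\F\), locally \(fV\), defines the real vector field \(fV+\overline{fV}\) on \(X\). Its flow \(\Phi_s\) preserves each leaf and fixes \(S\). On the normal bundle, \(D\Phi_s\) is parallel transport, and \eqref{eq:bott} extends this action over \(S\). For \(v\in N_x\),
\begin{equation}\label{eq:contraction}
|D\Phi_sv|_h^2=|v|_h^2\exp\Bigl(-\int_0^s a(\Phi_ux)\,du\Bigr),
\qquad a=2\operatorname{Re}\sigma_h(W).
\end{equation}

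\begin{remark}\label{rem:flow}
If \(J\cap B_h=\varnothing\), a partition of unity gives \(W\) with \(a>0\) on \(J\). Conversely, suppose that \(D\Phi_T\) strictly contracts \(N|_J\) for some \(W\) and \(T>0\). Define \(h'\) by
\(\log|v|_{h'}^2=T^{-1}\int_0^T\log|D\Phi_sv|_h^2\,ds\).
The function \(a\) associated with \(h'\) is positive on \(J\), so \(J\cap B_{h'}=\varnothing\).
\end{remark}

From now on, fix a hyperbolic set \(J\) and a metric \(h\) with \(J\cap B_h=\varnothing\).

\begin{proposition}\label{prop:trapping}
There are a smooth section \(W\) of \(T_\F\) and an open neighbourhood \(A\) of \(J\), with nonempty smooth boundary \(M\), such that \(a>0\) on \(\overline A\) and
\[
M\times[0,\infty)\longrightarrow\overline A\setminus J,
\qquad(x,s)\longmapsto\Phi_s(x),
\]
is a diffeomorphism. The sets \(\Phi_s(A)\) form a basis of neighbourhoods of \(J\).
\end{proposition}

\begin{proof}
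At each \(p\in J\cap S\), choose linearising coordinates and a diagonal generator whose two eigenvalues have negative real part. Take \(W\) equal to this generator near \(p\); then \(a(p)>0\). The condition \(a>0\) is convex in \(W\), so we can extend \(W\) to \(X\) with \(a>0\) on \(J\). Let \(O'\Subset O\) be unions of small balls centred at the points of \(J\cap S\). They are positively invariant, and orbits in \(O\) converge uniformly to the centres.

Fix a Riemannian metric and put \(\delta=\operatorname{dist}(\cdot,J)\). On the compact regular set \(J\setminus O'\), the metric \(h\) is comparable with the quotient metric on \(TX/T_\F\). By \eqref{eq:contraction}, there is \(T>0\) such that \(D\Phi_T\) has norm at most \(1/4\) on this quotient at every \(y\in J\) with \(\Phi_T(y)\notin O'\).

Suppose that \(\delta(x)\) is small and \(\Phi_T(x)\notin O\), and let \(y\in J\) be a point nearest to \(x\). Then \(\Phi_T(y)\notin O'\), so \(J\) contains a plaque of uniform size through \(\Phi_T(y)\). Taylor's formula gives
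\[
\delta(\Phi_Tx)\leq\tfrac14\delta(x)+C\delta(x)^2\leq\tfrac12\delta(x).
\]
Thus \(\delta\) is halved at each step until the orbit enters \(O\). We also have \(\delta(\Phi_sx)\leq e^{Cs}\delta(x)\) for \(s\geq0\), since \(J\) is invariant. Given \(\eta>0\), choose \(T_\eta\) with \(\delta<\eta\) on \(\Phi_s(O)\) for \(s\geq T_\eta\). For all \(x\) close to \(J\) we obtain \(\delta(\Phi_sx)\to0\) and
\[
\delta(\Phi_sx)\leq\max\{\eta,\ e^{C(T+T_\eta)}\delta(x)\}\qquad(s\geq0).
\]
So \(J\) is asymptotically stable. Its basin is open, and the attraction is uniform on compact subsets of the basin.

Choose compact neighbourhoods \(Q\subset\operatorname{int}Q'\) of \(J\) in the basin, with \(Q\) positively invariant, \(Q'\ne X\), and \(a>0\) on \(Q'\). Let \(\chi\geq0\) be smooth with zero set \(Q\), and put
\(\ell(x)=\int_0^\infty\chi(\Phi_sx)\,ds\).
This function is smooth on the basin, and its derivative along the flow is \(-\chi\). For \(0<c<\min_{\partial Q'}\ell\), the set \(A=\{\ell<c\}\) is relatively compact in \(\operatorname{int}Q'\), and the flow crosses its boundary \(M=\{\ell=c\}\) transversely inwards. Uniform attraction gives \(\bigcap_{s\geq0}\Phi_s(\overline A)=J\). Hence the backward orbit of each point of \(\overline A\setminus J\) meets \(M\) exactly once.
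\end{proof}

Put \(K=X\setminus A\). It is a compact manifold with boundary \(M\), and \(X\setminus J\) is obtained by attaching \(M\times[0,\infty)\) to it. In particular, \(X\setminus J\) has finitely many components. For a component \(M_0\) of \(M\), we call the image \(E\) of \(M_0\times(0,\infty)\) an \emph{end}.

\section{The transverse structure of the ends}

The hypersurface \(M\) avoids \(S\) and is transverse to \(\F\). The leaves cut out on it an oriented one-dimensional foliation \(\mathcal L\) with a transverse holomorphic structure. On an end, \(\F\) is the product of \(\mathcal L\) with the flow lines.

Brunella and Ghys \cite{Br1,Ghys} proved that a transversely holomorphic flow on a closed connected oriented three-manifold belongs to one of six families: Seifert fibrations; linear flows on the three-torus; strong stable foliations of suspensions of hyperbolic automorphisms of the two-torus; suspensions of automorphisms of \(\PP^1\); transversely affine flows on \(S^2\times S^1\); and flows induced on \(S^3\) by singularities in the Poincar\'e domain, with their finite quotients. Consequently each component \((M_0,\mathcal L)\) is of one of the following types.
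\begin{enumerate}
\item[(a)] It has a nonzero transverse holomorphic tensor, locally of the form \(f(t)(\partial/\partial t)^m\), with \(m\geq1\).
\item[(b)] It is a Seifert fibration over \(\HH/\Gamma\), where \(\HH\) is the upper half-plane and \(\Gamma\) is a cocompact Fuchsian group.
\item[(c)] It is the strong stable foliation of a suspension.
\end{enumerate}
Indeed, linear flows, suspensions of M\"obius maps, affine flows and Poincar\'e flows have a nonzero transverse holomorphic vector field; compare \cite[Section~3.2]{G2}. On a finite quotient one takes the product of its translates. If the base of a Seifert fibration is not hyperbolic, its orbifold tangent bundle is torsion or has positive degree, so a positive power has a section.

In cases (b) and (c), the flow has transverse holomorphic coordinates \(w\) with values in \(\HH\), well defined up to \(\PSL_2(\R)\). In case (c), \(M_0\) is aspherical and the monodromy representation of \(\pi_1(M_0)=\mathbb Z^2\rtimes\mathbb Z\) is injective. The subgroup \(\mathbb Z^2\) acts by two rationally independent real translations, and \(\mathbb Z\) acts by a dilation.

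\begin{lemma}\label{lem:rado}
Case \textup{(a)} does not occur.
\end{lemma}

\begin{proof}
The tensor would extend along the flow to a parallel holomorphic section \(v\) of \(N^m\) on the end \(E\). By \eqref{eq:contraction}, its norm tends to zero at \(J\). Its extension by zero to \(A\) is continuous, and holomorphic where it does not vanish. By Rad\'o's theorem it is holomorphic on \(A\).

Let \(A'\) be the component of \(A\) containing \(E\). It meets \(J\), and hence contains a regular leaf \(L\subset J\). The zero set of \(v\) in \(A'\) is an analytic curve containing \(L\). Let \(C\) be an irreducible component containing a plaque of \(L\). Then \(C\) is invariant and \(C\setminus S\) is connected, so \(C\setminus S=L\). Thus \(C\) is a closed subset of the compact set \(J\cap A'\). It is an invariant algebraic curve in \(J\), contrary to Lemma~\ref{lem:curves}.
\end{proof}

On every end, the Poincar\'e metric now defines a metric \(\tau\) on \(N\) by \(|\partial/\partial w|_\tau=1/\operatorname{Im}w\). Parallel sections have constant \(\tau\)-norm along the leaves. Since \(N\) is ample, it also has a metric \(h_0\) of positive curvature on \(X\). Put
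\begin{equation}\label{eq:rho}
\rho=\log\frac{|\cdot|_\tau^2}{|\cdot|_{h_0}^2}
=-2\log\operatorname{Im}w-\log|\partial/\partial w|_{h_0}^2 .
\end{equation}
The first term on the right is plurisubharmonic, and the second is strictly so. Since \(h\) and \(h_0\) are comparable, \eqref{eq:contraction} shows that \(\rho\to+\infty\) at \(J\). Therefore every component of \(X\setminus J\) is strongly pseudoconvex.

\section{Extension to the complement}

Fix a component \(U\) of \(X\setminus J\). We shall use twice the following form of the Morse-theoretic proof of the Lefschetz theorem.

\begin{lemma}\label{lem:morse}
Let \(Z\subsetneq U\) be a closed analytic subset and \(\Omega\subset U\) a compact region with smooth boundary. Let \(\psi\) be smooth and strictly plurisubharmonic on \(\Omega\setminus Z\), with \(\psi\to-\infty\) at \(Z\). Suppose that at every point of \(\partial\Omega\setminus Z\) there is a strictly outward vector on which \(d\psi\) is positive. Then \(G=U\setminus(Z\cup\operatorname{int}\Omega)\) is connected, and \(\pi_1(G)\to\pi_1(U\setminus Z)\) is surjective.
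\end{lemma}

\begin{proof}
A small perturbation in the strong \(C^2\) topology makes \(\psi\) a Morse function and preserves the hypotheses. Choose an ascending gradient-like field which points outwards along \(\partial\Omega\setminus Z\). Superlevel sets of \(\psi\) are compact, so each forward orbit either reaches the boundary or converges to a critical point. Strict plurisubharmonicity bounds the indices by two. The orbits of the second kind therefore fill countably many submanifolds of dimension at most two.

Consider a path in \(\Omega\setminus Z\) with endpoints on the boundary. Since \(1+2<4\), it can be moved off these submanifolds with its endpoints fixed. The exit time is continuous along it, so the flow deforms it into \(\partial\Omega\setminus Z\). It follows that every path in \(U\setminus Z\) with endpoints in \(G\) deforms into \(G\). As \(U\setminus Z\) is connected, both assertions follow.
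\end{proof}

By Grauert's theorem \cite{Grauert}, there is a proper modification \(r\colon U\to U_*\) onto a normal Stein surface, contracting a compact curve \(Y\), possibly empty, to finitely many points. Put \(P=Y\cup(S\cap U)\). There is a function
\begin{equation}\label{eq:psi}
\psi\colon U\longrightarrow[-\infty,\infty)
\end{equation}
which is smooth and strictly plurisubharmonic outside \(P\), tends to \(-\infty\) at \(P\), and has compact sublevel sets. The construction is that of \cite[Lemma~5]{CR}. Near each point of \(r(P)\), cut off the function \(\log\|z\|^2\) of a local embedding centred at that point, and add a large multiple of a strictly plurisubharmonic exhaustion of \(U_*\).

\begin{lemma}\label{lem:one-end}
The component \(U\) has a single end \(E\simeq M_0\times(0,\infty)\), and \(\pi_1(M_0)\to\pi_1(U)\) is surjective.
\end{lemma}

\begin{proof}
For a large regular value \(c\), the set \(\{\psi\geq c\}\) lies in the union of the ends and meets each of them. Apply Lemma~\ref{lem:morse} with \(\Omega=\{\psi\leq c\}\) and \(Z=P\), and use the surjectivity of \(\pi_1(U\setminus P)\to\pi_1(U)\).
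\end{proof}

\begin{proposition}\label{prop:extension}
The transverse coordinate \(w\) on \(E\) continues to a holomorphic map \(D\colon\widetilde U\to\HH\) on the universal cover. It is constant on the leaves and equivariant under a representation \(\varrho\colon\pi_1(U)\to\PSL_2(\R)\). Its critical points are exactly the points above \(S\). The function \(\rho\) extends to a smooth strictly plurisubharmonic exhaustion of \(U\); in particular, \(U\) is Stein.
\end{proposition}

\begin{proof}
Choose a rational vector field \(\xi\) on \(X\) which is not tangent to \(\F\). For a meromorphic function \(f\) with \(\xi f\not\equiv0\), put
\[
\mathcal S_\xi(f)=\frac{\xi^3f}{\xi f}-\frac32\Bigl(\frac{\xi^2f}{\xi f}\Bigr)^2 .
\]
If \(\mathcal S\) denotes the usual Schwarzian derivative, then
\begin{equation}\label{eq:chain}
\mathcal S_\xi(g\circ f)=(\mathcal Sg\circ f)\,(\xi f)^2+\mathcal S_\xi(f).
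\end{equation}
Hence \(q=\mathcal S_\xi(w)\) is a single-valued meromorphic function on \(E\). On a connected normal Stein surface, a meromorphic function defined on the connected complement of a compact set extends to the whole surface \cite{MP}. We apply this in \(U_*\) to the image of \(M_0\times(s_0,\infty)\), with \(s_0\) large. Thus \(q\) extends meromorphically to \(U\).

On a flow box in \(U\) with transverse coordinate \(t\), define
\[
Q_t=\frac{q-\mathcal S_\xi(t)}{(\xi t)^2}.
\]
If \(t'=g(t)\) is another transverse coordinate, \eqref{eq:chain} gives \(g'(t)^2Q_{t'}=Q_t-\mathcal Sg(t)\). The property that \(Q_t\) depends only on \(t\) is therefore independent of the coordinate, and so is the polar set of \(Q_t\). On \(E\) we have \(Q_w=0\). By the identity theorem on the connected set \(U\setminus S\), every \(Q_t\) depends only on \(t\). The poles form an invariant analytic curve in \(U\setminus S\) which misses \(E\). By the Remmert--Stein theorem its closure is a compact invariant curve in \(U\), so it is empty by Lemma~\ref{lem:curves}.

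We can now solve \(\mathcal Sg=Q_t\) on each flow box. This gives submersive first integrals \(g(t)\) with values in \(\PP^1\), satisfying \(\mathcal S_\xi(g(t))=q\), and unique up to M\"obius transformations. Removing finitely many points does not change \(\pi_1(U)\). Continuation of \(w\) therefore yields an equivariant submersion \(D\) from the regular part of \(\widetilde U\) to \(\PP^1\). By Lemma~\ref{lem:one-end}, the monodromy \(\varrho\) has the same image as that of \(M_0\), which lies in \(\PSL_2(\R)\). By the same lemma the inverse image of \(E\) is connected, so \(D\) maps it into \(\HH\).

The condition \(D\notin\HH\) defines a closed union of leaves \(Z\subset U\setminus S\), disjoint from \(E\). Suppose \(Z\ne\varnothing\). It is not contained in \(Y\), since \(U\) contains no invariant algebraic curve. The function \eqref{eq:psi} then attains its maximum over the compact set \(Z\cup P\) at a point of \(Z\setminus P\). This contradicts its strict subharmonicity on the plaque through that point. So \(D\) takes values in \(\HH\), and it extends holomorphically across the points above \(S\). The extension still has values in \(\HH\) because it is open.

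Locally \(dD=g\omega\), where \(g\) is holomorphic and nonzero outside a discrete set. Hence \(g\) is a unit. This identifies the critical points and shows that \(\partial/\partial w=e/g\) is a holomorphic frame of \(N\) on \(\widetilde U\). Formula \eqref{eq:rho}, with \(w=D\), now defines \(\tau\) and \(\rho\) on all of \(U\).
\end{proof}

\begin{lemma}\label{lem:seifert}
The flow on \(M_0\) is of type \textup{(b)}.
\end{lemma}

\begin{proof}
In case (c) the monodromy of \(M_0\) is injective. It factors through \(\pi_1(U)\), so the surjection \(\pi_1(M_0)\to\pi_1(U)\) is an isomorphism. Since \(M_0\) is aspherical, there is a map \(U\to M_0\) whose restriction to \(M_0\) is homotopic to the identity. But \(M_0\) bounds \(K\cap U\), whereas its fundamental class is nonzero in \(H_3(M_0)\).
\end{proof}

Thus \(\Gamma=\varrho(\pi_1(U))\) is a cocompact Fuchsian group, and \(D\) descends to a holomorphic first integral
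\[
\pi\colon U\longrightarrow\Sigma=\HH/\Gamma .
\]
Its restriction to \(M_0\) is the Seifert fibration.

\section{The fibres are discs}

So far the fibres of \(\pi\) could have positive genus, singular points or multiplicities. We exclude these in turn.

\begin{proposition}\label{prop:discs}
The group \(\Gamma\) is torsion-free, \(S\cap U=\varnothing\), and \(\pi\) is a smoothly locally trivial disc bundle whose fibres are leaves.
\end{proposition}

\begin{proof}
Choose a nonempty finite set \(F_0\subset\Sigma\) containing the orbifold points and \(\pi(S\cap U)\). Put
\[
\Sigma^\circ=\Sigma\setminus F_0,\qquad Z=\pi^{-1}(F_0),\qquad
U^\circ=U\setminus Z,\qquad M^\circ=M_0\setminus Z .
\]
By Ehresmann's theorem, \(K\cap U^\circ\to\Sigma^\circ\) is a fibre bundle. Its fibre \(F\) is a compact oriented surface whose boundary is one circle, the fibre of \(M^\circ\to\Sigma^\circ\). The fibres of \(U^\circ\) are obtained by attaching a half-cylinder.

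We claim that \(\pi_1(M^\circ)\to\pi_1(U^\circ)\) is surjective. Let \(u\) be a smooth function on \(\Sigma^\circ\) equal to \(\log|\zeta|^2\) in a local coordinate \(\zeta\) at each point of \(F_0\). Then \(\partial\bar\partial u\) extends smoothly to \(\Sigma\). Choose \(c\) so large that \(\{\rho\geq c\}\subset E\), and regular both for \(\rho\) and for its restriction to the smooth curve \(Z\cap E\). Put \(\Omega=\{\rho\leq c\}\). For small \(\varepsilon>0\), the function
\[
\psi_\varepsilon=\rho+\varepsilon\,u\circ\pi
\]
is strictly plurisubharmonic on \(\Omega\setminus Z\) and tends to \(-\infty\) at \(Z\).

On a neighbourhood of \(Z\cap\partial\Omega\), independent of \(\varepsilon\), there are vectors tangent to the leaves with \(d\rho>0\). They point outwards, and \(d\psi_\varepsilon=d\rho\) on them. On the remaining compact part of \(\partial\Omega\), the gradient of \(\rho\) has \(d\psi_\varepsilon>0\) when \(\varepsilon\) is small. By Lemma~\ref{lem:morse}, the fundamental group of \(\{\rho\geq c\}\setminus Z\) maps onto \(\pi_1(U^\circ)\). This set lies in \(E\setminus Z\simeq M^\circ\times(0,\infty)\), which proves the claim.

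Since \(\pi_1(M^\circ)\) maps onto \(\pi_1(\Sigma^\circ)\), so does \(\pi_1(U^\circ)\), and \(F\) is connected. As \(\pi_2(\Sigma^\circ)=0\), the group \(\pi_1(F)\) is the kernel of \(\pi_1(U^\circ)\to\pi_1(\Sigma^\circ)\). By the claim, each element of this kernel comes from the kernel of \(\pi_1(M^\circ)\to\pi_1(\Sigma^\circ)\), which is generated by \(\partial F\). So \(\pi_1(F)\) is cyclic. It is also free of rank twice the genus of \(F\). Hence \(F\) is a disc.

Now let \(z\in\HH\) lie over a point of \(F_0\), let \(G\subset\Gamma\) be its finite stabiliser, and let \(\Delta\) be a small \(G\)-invariant disc centred at \(z\). In the covering \(\widetilde U/\ker\varrho\), consider the set \(\widehat K\) of points above \(K\) with \(D\in\Delta\). The group \(G\) acts freely on it by deck transformations. The map \(D\colon\widehat K\to\Delta\) is proper and is a submersion on the boundary. Its fibres over \(\Delta\setminus\{z\}\) are closed discs. The central fibre \(F_z\) is therefore a reduced curve with isolated singularities and one boundary circle.

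A neighbouring fibre is obtained by replacing a contractible neighbourhood of each singular point by its Milnor fibre, of Euler characteristic \(1-\mu\). Hence
\[
\chi(F_z)=1+\sum\mu ,
\]
the sum being taken over the critical points of \(D\) on \(F_z\). On the other hand, \(U\) is Stein, so no component of \(F_z\) is a compact complex curve. Every component meets the boundary circle. Thus \(F_z\) has the homotopy type of a connected graph, and \(\chi(F_z)\leq1\). There are consequently no critical points, and \(F_z\) is a closed disc. Since \(G\) acts freely on it, Brouwer's theorem gives \(G=1\).

By Proposition~\ref{prop:extension}, \(S\cap U=\varnothing\). The map \(\pi\) is a submersion with connected fibres, and Ehresmann's theorem now applies over all of \(\Sigma\).
\end{proof}

\section{Convexity and leaf closures}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let \(J\) be hyperbolic. By Proposition~\ref{prop:discs}, it contains all singularities, which are therefore hyperbolic. On a component \(U\) of its complement, the function
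\(\varphi=\log(|\cdot|_\tau^2/|\cdot|_h^2)\)
agrees on each leaf with \(\varphi_h\), up to a constant. On the end it increases strictly to infinity along the flow. For large \(c\), the set \(\{\varphi\leq c\}\) is thus a bundle of closed discs over \(\Sigma\), and \(\varphi\) has no leafwise critical point where \(\varphi\geq c\).

The orientation-preserving diffeomorphism group of the disc retracts onto the rotations \cite{Smale}. We may therefore identify \(\{\varphi\leq c\}\) with the unit disc bundle of a Euclidean plane bundle. By uniqueness of fibrewise collars, we may also arrange that \(\varphi(x)=c-1+\|x\|^2\) near its boundary. Replace \(\varphi\) by this expression on the whole disc bundle. The corresponding metric \(e^{-\varphi}|\cdot|_\tau^2\) agrees with \(h\) near \(J\). After doing this on every component, all leafwise critical points are nondegenerate minima, and there is exactly one on each leaf outside \(J\).

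Conversely, suppose that \(\F\) is convex for a metric \(h\). Take the leafwise gradient of \(-\varphi_h\) with respect to a Hermitian metric on \(T_\F\). It is a smooth section of \(T_\F\), so its flow is complete. The set \(B_h\) is compact and regular. By nondegeneracy it has a neighbourhood \(O\) in which every point flows, within a plaque, to a point of \(B_h\). Outside \(O\), the function \(\varphi_h\) decreases at a uniform rate.

Let \(\widetilde L\) be the universal cover of a leaf meeting \(B_h\). An orbit in \(\widetilde L\) along which \(\varphi_h\) is bounded below enters the inverse image of \(O\), and so converges to a minimum. The basin of a minimum \(b\) is open. On its closure, which is invariant, we have \(\varphi_h\geq\varphi_h(b)\). Every point of the closure therefore lies in some basin, and this must be the basin of \(b\). So \(b\) is the only critical point of \(\widetilde L\), and the leaf is simply connected.

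The set \(S\) is nonempty, since otherwise \(N^2=0\) by the Baum--Bott formula \cite{Br3}. The leaf containing a punctured separatrix has nontrivial holonomy. It therefore avoids \(B_h\), and hence \(O\). Its closure is hyperbolic.
\end{proof}

\begin{lemma}\label{lem:class}
Let \(R_i\subset U_i\) be a smooth section of \(\pi_i\), oriented as \(\Sigma_i\). Then
\begin{equation}\label{eq:classes}
\sum_i[R_i]=-c_1(K_\F),\qquad
N\cdot R_i=2-2g_i,\qquad
-K_X\cdot R_i=R_i^2+2-2g_i .
\end{equation}
\end{lemma}

\begin{proof}
All sections of a disc bundle are homotopic. We may take for \(R_i\) the set of minima of the metric constructed above. The leafwise gradient is a section of \(T_\F\) which vanishes exactly on \(\bigcup R_i\), transversely and with index one on each fibre. This gives the first identity. Along \(R_i\), the bundle \(N\) is the tangent bundle of \(\Sigma_i\), and \(T_\F\) is the oriented normal bundle of \(R_i\). The other identities follow, since \(K_X^*=T_\F\otimes N\).
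\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Assertions (1) and (2) follow from Propositions~\ref{prop:trapping}, \ref{prop:extension} and~\ref{prop:discs}, and from Lemma~\ref{lem:class}.

On a leaf outside \(J\), the function \(\varphi_h\) tends to \(+\infty\) at infinity. It has a minimum, so the leaf meets \(B_h\). Now let \(L\subset J\) be a regular leaf. Its closure is also hyperbolic for \(h\). Applying the preceding observation to \(\overline L\), we see that every leaf outside \(\overline L\) meets \(B_h\). Since \(J\) does not, \(\overline L=J\).

A leaf \(L\) outside \(J\) is closed in \(X\setminus J\) and noncompact, so \(\overline L\) meets \(J\). If it does so at a singularity, the linear model shows that \(\overline L\) contains a separatrix. This has nontrivial holonomy and hence lies in \(J\). In all cases \(\overline L\) contains a regular leaf of \(J\), and thus all of \(J\). This proves (3).

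For (4), it remains to consider a leaf \(L\subset J\). Multiply \(W\) by a positive function so that \(a=1\) on \(J\). Let \(\widehat L\) be the covering of \(L\) associated with the kernel of the period homomorphism of \(d\varphi_h\). The flow identifies \(\widehat L\) with \(\{\varphi_h=0\}\times\R\). The level set is connected, so it is a line or a circle.

Suppose it is a circle \(\gamma\), and consider the half-cylinder \(\{\varphi_h\leq0\}\). The function \(\varphi_{h_0}\) differs from \(\varphi_h\) by a bounded function. It is subharmonic, and its Riesz measure is the area measure of the K\"ahler form given by the curvature of \(h_0\). It tends to \(-\infty\) at the end of the half-cylinder. By the maximum principle, this end must be conformally a puncture. The function extends subharmonically across it, so the half-cylinder has finite area.

On the other hand, the backward orbits of \(\gamma\) avoid small positively invariant balls about \(S\). For \(x\in\gamma\), the points \(\Phi_{-n}(x)\), \(n\geq1\), are therefore centres of plaques in \(\widehat L\) with area bounded below and on which \(|\varphi_h+n|<1/2\). These plaques are disjoint, so the area is infinite. This is a contradiction.

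Thus \(\widehat L\) is simply connected, and the period homomorphism embeds \(\pi_1(L)\) in \(\R\). The leaf is noncompact by Lemma~\ref{lem:curves}, so \(\pi_1(L)\) is free, and hence trivial or infinite cyclic. In the second case the holonomy of a generator has multiplier of modulus different from one. A countable family of holonomy maps represents all holonomy germs on a complete transversal, and hyperbolic fixed points are isolated. There are therefore only countably many such leaves.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Let \(b_i\) be the degree of \(R_i\). By \eqref{eq:classes}, \((d+2)b_i=2-2g_i<0\). The surfaces \(R_i\) are disjoint, so \(b_ib_j=0\) for \(i\ne j\). Hence \(k=1\), \(b_1=1-d\), and \(2g_1-2=(d+2)(d-1)\), that is, \(g_1=d(d+1)/2\).

The remaining assertions follow from Theorem~\ref{thm:structure}(1) and (3). In particular, if a leaf closure were an algebraic curve, it would contain \(J\). Then \(J\) would be an invariant algebraic curve, contrary to Lemma~\ref{lem:curves}.
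\end{proof}

\section{The Kodaira dimension}

We use the adjunction inequality for Stein surfaces \cite{LM,Nem}. If \(R\) is a closed connected oriented surface of genus \(g\geq1\), smoothly embedded in a Stein surface \(U\), then
\begin{equation}\label{eq:adjunction}
R^2+|K_U\cdot R|\leq2g-2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kodaira}]
Apply \eqref{eq:adjunction} to \(R_i\subset U_i\). By the third identity of \eqref{eq:classes}, it becomes \(|K_X\cdot R_i|\leq K_X\cdot R_i\). So \(K_X\cdot R_i\geq0\) for every \(i\), and
\begin{equation}\label{eq:sign}
K_X\cdot K_\F=-\sum_iK_X\cdot R_i\leq0 .
\end{equation}

Suppose that some positive multiple of \(K_X\) is effective. An irreducible curve \(C\) with \(K_X\cdot C<0\) is then a \((-1)\)-curve, and \(K_\F\cdot C=-1+N\cdot C\geq0\). Hence \(K_\F=K_X+N\) is nef, and \eqref{eq:sign} gives \(K_X\cdot K_\F=0\). Consequently
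\[
K_\F^2=N\cdot K_\F=\sum_i(2g_i-2)>0 .
\]
If the Kodaira dimension were positive, some pluricanonical system would have a nonzero moving part \(H\). It would satisfy \(H^2\geq0\) and \(H\cdot K_\F=0\). The Hodge index theorem would make \(H\) numerically trivial, which is impossible for a nonzero effective divisor.
\end{proof}

\begin{remark}
The pullbacks of Jouanolou foliations constructed in \cite{CR} have ample normal bundle and no invariant algebraic curve. On a surface of positive Kodaira dimension, Theorem~\ref{thm:kodaira} shows that none of their leaf closures is hyperbolic. The same holds for every foliation without invariant algebraic curves and with the same normal bundle.
\end{remark}

\begin{remark}\label{rem:zero}
In Kodaira dimension zero, the proof gives \(K_X\cdot R_i=0\), and hence \(R_i^2=2g_i-2\), for every \(i\). Each \(U_i\) is then diffeomorphic to the cotangent bundle of \(\Sigma_i\). Cotangent bundles do carry Stein structures, so the adjunction inequality cannot exclude this case. We do not know whether it occurs on a K3 or abelian surface.
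\end{remark}

\end{document}
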